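\documentclass{article}
\usepackage{amsmath,amssymb}

\def\ab{\bar\alpha_{\rm S}}
\def\mR{\mu_{\rm R}}
\def\gE{\gamma_{\rm E}}
\def\gL{\gamma_{\rm L}}
\def\re{\mathop{\rm Re}}
\def\d{{\rm d}}

\begin{document}

\title{The Complete Mini--Jet Multiplicity Distribution\\ at Small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the number of mini--jets in a hard small-$x$ process, such as
Higgs production, using the leading order BFKL equation with exact
transverse kinematics. The generating function is resummed including
the terms without a logarithm of the resolution scale. All jet rates
are expressed by series that converge at every $x$, and their exact
form at high multiplicity is found. For $x\to0$ the distribution obeys
KNO scaling, with a scaling function given by a Brownian area.
\end{abstract}

\section{Introduction}

Hard processes at the LHC are accompanied by gluon radiation from the
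incoming partons. At small $x$ a long rapidity interval is open to
this radiation, and it can produce many mini--jets, that is, jets with
transverse momentum above a resolution scale $\mR$. To judge how
strongly they affect a signal one needs the distribution of their
number.

Ewerz \cite{Talk} presented the mean and dispersion of this number for
central Higgs production, based on his work with Webber
\cite{EW1,EW2}. With $T=\ln(Q^2/\mR^2)$, where $Q$ is the hard scale,
that work keeps the terms $(\alpha_{\rm S}\ln x)^nT^m$ with
$1\le m\le n$. This single--logarithmic (SL) accuracy extends the
double--logarithmic (DL) results, $m=n$, of \cite{FS,Webber}. The SL
approximation has a limited range. In terms of
\[
 y=\ab\ln(1/x),\qquad \ab=3\alpha_{\rm S}/\pi,
\]
its two--jet rate is singular at $y=1$. The extension to higher
multiplicities and smaller $x$ was posed as an open problem in
\cite{EW1}.

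Jet rates have also been computed numerically
\cite{KLM,Schmidt,OS,AS}, and Monte Carlo methods now give realistic
predictions for a Higgs boson with jets \cite{HEJ}. On the analytic
side, the generating function was obtained in \cite{ASS} for a ladder
whose momenta are all far above $\mR$, and was found there to be
approximately Poissonian. Inclusive multi--jet cross sections at large
rapidity separations were studied in \cite{BT} and used recently in
\cite{Braun}.

Here I treat momenta near and below $\mR$ exactly. This leads to three
results which, to my knowledge, are new. The first is the resummation
of all terms with $0\le m\le n$, Eqs.~(\ref{main1}), (\ref{mean}) and
(\ref{second}). The second is the exact high--multiplicity behaviour
(\ref{tail}), which yields the convergent series (\ref{allx}) for all
jet rates at any $x$. The third is the limiting distribution for
$x\to0$, Eq.~(\ref{kno}).

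As in \cite{Talk}, I work to leading order in $\ln(1/x)$ with a fixed
coupling. Central Higgs production is described by two independent
ladders with $x=M_H/\sqrt s$ and $Q=M_H$, and jets from the proton
remnants are not counted. One convention differs. In \cite{EW1,EW2}
emissions harder than $Q$ are vetoed, whereas I count every emission
above $\mR$. Section~4 shows how the veto can be restored.

\section{Counting Mini--Jets in Impact Parameter Space}

Set $\mR=1$, give each mini--jet a weight $u$, and write $v=u-1$. The
BFKL equation \cite{BFKL} with resolved emissions \cite{KLM} is then
\begin{equation}\label{bfkl}
 \partial_y f(k)=\int\frac{\d^2q}{\pi q^2}
 \Big\{[1+v\,\theta(|q|-1)]\,f(k+q)-\theta(|k|-|q|)\,f(k)\Big\}.
\end{equation}
The input $f_0\ge0$ at $y=0$ is taken to be smooth, rotationally
symmetric and of compact support, with $\int\d^2k\,f_0/\pi=1$. The
generating function is the weighted gluon structure function
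\begin{equation}\label{F}
 F(u)=\int\frac{\d^2k}{\pi}\,\theta(Q-|k|)f(k)=\sum_r u^rF^{(r)},
\end{equation}
and the $r$--jet rate is $F^{(r)}/F(1)$. Each $F^{(r)}$ is an integral
of non--negative ladder cross sections.

Inserting the $v$--term of (\ref{bfkl}) $n$ times gives the integrated
inclusive $n$--jet cross section $F_n=\sum_r\binom rnF^{(r)}$. Thus
$n!F_n/F_0$ is the $n$th factorial moment. By positivity
$F(1+v)=\sum_nv^nF_n$ for $v\ge0$, whether the sum is finite or not.

At $v=0$ the kernel has eigenfunctions $(k^2)^{\gamma-1}$ and
eigenvalues $\chi(\gamma)=-2\gE-\psi(\gamma)-\psi(1-\gamma)$. It is
convenient to define
\begin{equation}\label{S}
 S(\gamma)=e^{-2\gE\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}
 =1+\tfrac23\zeta(3)\gamma^3+\dots,\qquad
 \bar\chi=\frac{S'}{S}=\chi-\frac1\gamma .
\end{equation}
On vertical lines $|S(\gamma)|$ behaves as $|\gamma|^{-2\re\gamma}$.
The integral representation of $\psi$ gives
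\begin{equation}\label{levy}
 \chi(\tfrac12+z)-\chi(\tfrac12)=\int_0^\infty\d\rho\,
 \frac{\cosh z\rho-1}{\sinh(\rho/2)},\qquad |\re z|<\tfrac12 .
\end{equation}
Since $1/\sinh(\rho/2)\ge2e^{-\rho/2}/\rho$, it follows that
\begin{equation}\label{chibound}
 \re\chi(c+i\nu)\le\chi(c)-\ln(1+4\nu^2),\qquad 0<c<1 .
\end{equation}

Now let $\phi(t)=\int\d^2k\,e^{ik\cdot b}f(k)/\pi$ with
$t=\ln(4e^{-2\gE}/b^2)$. This transformation maps $(k^2)^{\gamma-1}$
to $e^{\gamma t}/[\gamma S(\gamma)]$, and it turns the convolution in
the $v$--term into a product. Eq.~(\ref{bfkl}) becomes, exactly,
\begin{equation}\label{beq}
 \partial_y\phi=[\chi(\partial_t)+vW(t)]\,\phi ,
\end{equation}
\begin{equation}\label{W}
 W(t)=2\int_b^\infty\frac{\d z}{z}J_0(z)
     =t+2\int_0^b\frac{\d z}{z}[1-J_0(z)] .
\end{equation}
Hence $W\ge t$ everywhere, $W-t=O(e^{-t})$ for $t\to+\infty$, and
$W\to0$ for $t\to-\infty$. In particular $W$ is bounded below.

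With $\tilde\phi(\gamma)=\int\d t\,e^{-\gamma t}\phi(t)$, the same map
gives
\begin{equation}\label{mellin}
 \tilde W(\delta)=\frac1{\delta^2S(\delta)},\qquad
 F(u)=\int\frac{\d\gamma}{2\pi i}\,e^{\gamma T}S(\gamma)\tilde\phi(\gamma).
\end{equation}
The transformed input $\tilde\phi_0$ decreases rapidly on vertical
lines, $\tilde\phi_0-1/\gamma$ is analytic for $\re\gamma>-1$, and
$\tilde\phi_0(\frac12)>0$. Expanding (\ref{beq}) in $v$ one finds
\begin{align}
 F_n={}&\int_{0<s_1<\dots<s_n<y}\d^ns
 \int\prod_{j=0}^n\frac{\d\gamma_j}{2\pi i}\,
 e^{(s_{j+1}-s_j)\chi(\gamma_j)}\nonumber\\
 &\times\tilde\phi_0(\gamma_0)\,S(\gamma_n)\,e^{\gamma_nT}
 \prod_{j=1}^n\tilde W(\gamma_j-\gamma_{j-1}),\label{Fn}
\end{align}
where $s_0=0$ and $s_{n+1}=y$. The contours satisfy
$0<\re\gamma_0<\dots<\re\gamma_n<1$, with spacings below $\frac12$.
The integral converges absolutely, because
$\tilde W=O(|\delta|^{2\re\delta-2})$. It is the usual inclusive
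ladder cross section, written with the exact cut on each jet.

\section{Resummation Beyond Single Logarithms}

Terms with $m=0$ enter the mean multiplicity one order earlier than
the first SL correction, and they dominate at very small $x$. To resum
them, let $F_\omega=\omega\int_0^1\d x\,x^{\omega-1}F$. Order by order
this replaces $y^n/n!$ by $a^n$, where $a=\ab/\omega$. The result is
\begin{equation}\label{main1}
 F_\omega(u,T)=C_\omega(u)\,\frac{J(u,T)}{J(u,0)},
\end{equation}
\begin{equation}\label{J}
 J(u,T)=\sum_{n=0}^\infty\frac{a^n}{n!}\prod_{j=0}^{n-1}(u+jv)\;
 \frac{\partial^n}{\partial\gamma^n}
 \Big[e^{\gamma T}S(\gamma)^{u/v}\Big]_{\gamma=0}.
\end{equation}
It holds to all orders in $a$, and in each order the error is
suppressed by a power of $\mR/Q$. The factor $C_\omega$ does not
depend on $T$ and is determined below.

For the proof write $\phi=\sum_ny^n\phi_n/n!$, so that
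\begin{equation}\label{rec}
 \tilde\phi_{n+1}(\gamma)=\chi(\gamma)\tilde\phi_n(\gamma)
 +v\int\frac{\d\delta}{2\pi i}\,\tilde W(\delta)\,
 \tilde\phi_n(\gamma-\delta),\qquad 0<\re\delta<\re\gamma .
\end{equation}
I claim that in the strip $|\re\gamma|<\frac12$ the only singularity
of $\tilde\phi_n$ is a pole at the origin, and that
$\tilde\phi_n=O(|\gamma|^{-2+\eta})$ at infinity for every $\eta>0$.
This is true for $n=0$. Assume it for some $n$, and define the
polynomial $P_n(t)={\rm Res}_{\gamma=0}\,e^{\gamma t}\tilde\phi_n$.

In (\ref{rec}) take $\re\delta$ arbitrarily small and continue to
$\re\gamma<\re\delta$. The pole at $\delta=\gamma$ crosses the contour
and adds the term $vP_n(-\partial_\gamma)\tilde W(\gamma)$. The
remaining integral is analytic at $\gamma=0$. Both pieces have the
claimed decay, and $\chi$ grows only logarithmically. This proves the
claim for $n+1$.

Since $\tilde W-\gamma^{-2}$ is regular at the origin, the added term
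contributes $vtP_n$ to $P_{n+1}$. Using $\chi=1/\gamma+\bar\chi$ we
obtain
\[
 P_{n+1}(t)={\rm const}+\int_0^tP_n(t')\,\d t'
 +[\bar\chi(\partial_t)+vt]\,P_n(t).
\]
The series $P=\sum_na^nP_n$ therefore obeys
\begin{equation}\label{ode}
 P'=a\,[\,uP+vtP'+\bar\chi(\partial_t)P'\,].
\end{equation}
This equation fixes $P$ order by order once $P(0)$ is given. Its
solution is thus unique up to a $t$--independent factor.

Define a linear functional on power series by
$L[\gamma^n]=a^n\prod_{j<n}(u+jv)$. On monomials one checks that
$L[\gamma g]=aL[ug+v\gamma g']$. For $g=e^{\gamma t}S^{1/v}$ we have
$vg'=(vt+\bar\chi)g$, so $L[g]$ solves (\ref{ode}). This is the series
form of the Laplace method used in \cite{EW2}. Finally, move the
contour in (\ref{mellin}) to $\re\gamma=-\frac14$. The remainder is
$O(e^{-T/4})$, and the residue is
\[
 S(\partial_T)P(T)\;\propto\;L[e^{\gamma T}S^{u/v}]=J(u,T).
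\]
This proves (\ref{main1}). It also shows that the coefficients of
$J(u,T)/J(u,0)$ are polynomials in $u$, so the poles at $v=0$ cancel.

The ratio $C_\omega(u)/C_\omega(1)$ is independent of the input when
the input lies at a scale $k_0\ll\mR$. To compute it, transform
(\ref{Fn}) to $\omega$--space. Up to a common factor, each exponential
is replaced by
\[
 D(\gamma_j)=\frac1{1/a-\chi(\gamma_j)} .
\]
For small $a$ the only singularity of $D$ in
$-\frac14\le\re\gamma\le\frac12$ is a simple pole at the Lipatov
anomalous dimension $\gL=a+2\zeta(3)a^4+\dots$. Since
$\tilde\phi_0\propto k_0^{-2\gamma_0}$, this pole gives the
$\gamma_0$--integral up to powers of $k_0/\mR$. The input then cancels
in $m_n=F_{n,\omega}/F_{0,\omega}$, and
\begin{equation}\label{mn}
 m_n=\int H(\gamma_n)\prod_{j=1}^n\frac{\d\gamma_j}{2\pi i}\,
 D(\gamma_j)\,\tilde W(\gamma_j-\gamma_{j-1}),\qquad
 H(\gamma)=\frac{S(\gamma)e^{\gamma T}}{S(\gL)e^{\gL T}},
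\end{equation}
with $\gamma_0=\gL<\re\gamma_1<\dots<\re\gamma_n\le\frac12$. The part
of $m_n$ that is not power suppressed follows by moving the contours
to the left, starting with $\gamma_n$. Its value at $T=0$ is the
coefficient of $v^n$ in $C_\omega(u)/C_\omega(1)$.

For $n=1$ there is a triple pole at $\gL$. Its residue is the complete
mean multiplicity,
\begin{align}
 m_1&=-\frac1{2\chi'}\bigg[\Big(T+\chi-\frac1{\gL}
 -\frac{\chi''}{2\chi'}\Big)^2+\chi'+\frac1{\gL^2}
 +\frac{\chi''^{\,2}}{4\chi'^{\,2}}-\frac{\chi'''}{3\chi'}\bigg]
 \label{mean}\\
 &=aT+\tfrac12a^2T^2+12\zeta(3)\,a^3+14\zeta(3)\,a^4T+O(a^5),\nonumber
\end{align}
where $\chi$ and its derivatives are evaluated at $\gL$.

For $n=2$ the $\gamma_2$--contour crosses a double pole at $\gamma_1$
and a simple pole at $\gL$. At the latter the Gamma functions cancel,
because $S(\delta)S(-\delta)=1$. Hence
\begin{equation}\label{second}
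 m_2=\mathop{\rm Res}_{\gamma=\gL}
 \big[\tilde W(\gamma-\gL)\,D\,(DH)'\big]
 -\frac1{\chi'}\int_{\re\gamma=1/2}\frac{\d\gamma}{2\pi i}\,
 \frac{D(\gamma)}{(\gamma-\gL)^4},
\end{equation}
and the variance in $\omega$--space is $2m_2+m_1-m_1^2$. For higher
cumulants the whole $T$--dependence is given by $\ln J$, while the
constants remain in the integral form (\ref{mn}).

Setting $S=1$ in (\ref{J}) gives $(1-avT)^{-u/v}$, the DL result of
\cite{Webber}. The coefficients of $u$ and $u^2$ in $J(u,T)/J(u,0)$
are the one-- and two--jet functions of \cite{EW1}. From three jets
onwards the veto used there matters. For example, the coefficient of
$a^4T$ in the mean is $2\zeta(3)$ with the veto and $14\zeta(3)$
without it. The terms with $m=0$ refer to the cut in (\ref{F}). Any
hard factor that is a superposition of such cuts is covered by
linearity.

\section{Events with Many Mini--Jets}

A few moments do not tell us how often a very large number of
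mini--jets is produced. That probability can be found exactly. For
every fixed $y>0$ and $Q$, as $r\to\infty$,
\begin{equation}\label{tail}
 F^{(r)}=\frac{Q^2}{\mR^2}\,
 \frac{e^{-2\gE(1+y)}}{(1+y)\,\Gamma(1+y)^2}
 \Big(\frac r{1+y}\Big)^{2y}\Big(\frac y{1+y}\Big)^{r}\,[1+o(1)] .
\end{equation}
This is the tail of a negative binomial distribution of index $1+2y$.
It falls far more slowly than a Poisson tail, and it does not depend
on the shape of the input. To derive it I show that $F(u)$ is analytic
for $|u|<u_c=1+1/y$ and determine its singularity at $u_c$.

First replace the step function in (\ref{F}) by a smooth, rotationally
symmetric $\Phi(k)\ge0$ of compact support, and let $Q^2$ stand for
$\int\d^2k\,\Phi/\pi$. It suffices to treat this case. Indeed
$F^{(r)}$ is monotonic in $\Phi$, and the step function lies between
two such functions with arbitrarily close integrals. Parseval's
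formula gives
\[
 F=\int\d t\,\beta(t)\phi(t),\qquad
 \beta(t)=e^{-2\gE-t}\int\frac{\d^2k}{\pi}\,e^{ik\cdot b}\,\Phi(k).
\]
With $K$ denoting constants, we have uniformly in $0<c<1$
\begin{equation}\label{ends}
 |\phi_0(t)|\le Ke^{ct},\qquad
 \int\d t\,|\beta(t)|\,e^{ct}\le\frac K{1-c}.
\end{equation}

Eq.~(\ref{levy}) is the exponent of a symmetric L\'evy process $X_s$
with jump density $1/[2\sinh(|\rho|/2)]$; this reading of BFKL
evolution is developed in \cite{Levy}. Consider the paths
$t(s)=t+X_{y-s}$ with the positive measure
$\d\mu=e^{y\chi(1/2)-X_y/2}\,\d t\,\d{\rm Prob}(X)$. Let $c(s)$ be
piecewise linear, with values in a compact part of $0<\re c<1$.
Independence of the increments gives
\begin{equation}\label{expo}
 \int\d\mu\;g(t(y))\,e^{c(0)t(0)+\int_0^yt(s)\,\d c(s)}
 =e^{\int_0^y\chi(c(s))\,\d s}\int\d t\,g(t)\,e^{c(y)t}.
\end{equation}
Comparison with (\ref{Fn}) shows that
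\[
 F_n=\frac1{n!}\int\d\mu\;\phi_0(t(0))\,\beta(t(y))\,A^n,\qquad
 A=\int_0^yW(t(s))\,\d s .
\]
Since $A$ is bounded below, $F=\int\d\mu\,\phi_0\,\beta\,e^{vA}$ for
every $v>0$ at which this integral converges absolutely. Let $F_*$ be
the same integral with $A$ replaced by $A_*=\int_0^yt(s)\,\d s\le A$,
and put
\[
 \epsilon=1-vy=(1+y)(1-u/u_c).
\]

The main step is to show that $F-F_*$ is less singular than $F_*$.
Take $0<vy<1$. The integral $F_*$ converges absolutely, by
(\ref{ends}) and (\ref{expo}) with $c(s)=\epsilon/2+vs$. The
properties of $W$ give $e^{vy(W-t)}-1\le Ke^{-vyt}$ for all $t$.
Jensen's inequality then yields
\begin{equation}\label{jensen}
 0\le e^{vA}-e^{vA_*}\le\frac Ky\int_0^y\d s\;e^{vA_*-vy\,t(s)} .
\end{equation}
For each $s$ apply (\ref{ends}) and (\ref{expo}) with the following
function $c$. It starts at $v(y-s)+\epsilon/2$ and rises with slope
$v$, reaching $1-\epsilon/2$ at time $s$. There it drops by $vy$ to
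$\epsilon/2$, and then it rises with slope $v$ to its initial value.
It sweeps the interval $[\epsilon/2,1-\epsilon/2]$ exactly once, so
\begin{equation}\label{diff}
 \int\d\mu\,|\phi_0\beta|\,(e^{vA}-e^{vA_*})
 \le K\exp\Big[\frac1v\int_{\epsilon/2}^{1-\epsilon/2}\chi(c)\,\d c\Big]
 \int_0^y\frac{\d s}{\epsilon/2+vs}.
\end{equation}
The right side is finite. As $A$ is bounded below, $F$ is therefore
analytic in the half plane $\re v<1/y$, and the series in (\ref{F})
converges for $|u|<u_c$.

For $\epsilon\to0$ the bound (\ref{diff}) is
$O(\epsilon^{-2y}|\ln\epsilon|)$. For complex $v$ near $1/y$ we use
\[
 |e^{vA}-e^{vA_*}|\le\frac{|v|}{\re v}
 \big(e^{A\re v}-e^{A_*\re v}\big),
\]
which gives the same bound with $\re\epsilon$ in place of $\epsilon$.

The function $F_*$ follows from (\ref{expo}) with $c(s)=\gamma+vs$.
Using $\chi=[\ln(\gamma S)]'$ and
$\gamma S(\gamma)\,(1-\gamma)S(1-\gamma)=e^{-2\gE}$, one finds
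\begin{equation}\label{Fstar}
 F_*=\int\frac{\d\gamma}{2\pi i}\,\tilde\phi_0(\gamma)\,
 \tilde\beta(\epsilon-\gamma-1)
 \left[\frac{e^{-2\gE}}
 {\gamma(\epsilon-\gamma)S(\gamma)S(\epsilon-\gamma)}\right]^{1/v},
\end{equation}
where $0<\re\gamma<\re\epsilon$. This solution of the problem with $W$
replaced by $t$ is equivalent to that of \cite{ASS}.

As $\epsilon\to0$ the contour is pinched at the origin, while the rest
of it contributes $O(1)$. Near the origin the integrand has the form
$g(\gamma,\epsilon)[\gamma(\epsilon-\gamma)]^{-p}$. Here
$p=1+1/v=1+y+O(\epsilon)$, and $g$ is analytic with
$g(0,0)=Q^2e^{-2\gE(1+y)}$. Lead the contour through $\epsilon/2$ in
the direction $ie^{i(\arg\epsilon)/2}$. Then $|\gamma|$ and
$|\epsilon-\gamma|$ are both comparable to
$|\epsilon|+|\gamma-\epsilon/2|$, so replacing $g$ by $g(0,0)$ changes
the integral by $O(|\epsilon|^{-2y})$. With
\[
 \int\frac{\d\gamma}{2\pi i}\,[\gamma(\epsilon-\gamma)]^{-p}
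 =\frac{\Gamma(2p-1)}{\Gamma(p)^2}\,\epsilon^{1-2p}
\]
we arrive at
\begin{equation}\label{sing}
 F(u)=Q^2e^{-2\gE(1+y)}\frac{\Gamma(1+2y)}{\Gamma(1+y)^2}\,
 \epsilon^{-1-2y}+O\big((\re\epsilon)^{-2y}\,|\ln\re\epsilon|\big)
\end{equation}
for $\epsilon\to0$ with $\re\epsilon>0$.

The coefficient of $u^r$ in the first term has the asymptotic form
(\ref{tail}). The remainder is bounded in the disc $|u|<u_c$ away from
$u_c$. Apply Cauchy's formula to it on the circle
$u=u_c(1-1/r)e^{i\theta}$, where $\re\epsilon\ge(1/r+\theta^2)/K$.
Its coefficient is $O\big(u_c^{-r}(1+r^{2y-1/2})\ln^2r\big)$, which is
$o(r^{2y}u_c^{-r})$. This proves (\ref{tail}).

For Higgs production the two ladders are convoluted, and the
probability of $N$ mini--jets falls as $N^{4y+1}[y/(1+y)]^N$. One
should keep in mind that the singularity at $u_c$ comes from very hard
emissions. At a given collider energy, momentum conservation will cut
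the tail off.

Knowing $u_c$ also gives the jet rates beyond $y=1$. The series
$\sum v^nF_n$ has radius $1/y$, so it does not reach $u=0$ when $y>1$.
But the variable $\xi=(u-1)/(u_c^2-u)$ maps the disc $|u|<u_c$ onto
$|\xi|<1/u_c$. Substituting $v=(u_c^2-1)\xi/(1+\xi)$ gives
\begin{equation}\label{allx}
 F(u)=F_0+\sum_{k=1}^\infty\Big(\frac{u-1}{u_c^2-u}\Big)^k
 \sum_{n=1}^k(-1)^{k-n}\binom{k-1}{n-1}(u_c^2-1)^nF_n .
\end{equation}
This series converges geometrically for $|u|<u_c$ and may be
differentiated term by term at $u=0$. Together with (\ref{Fn}) it
gives every jet rate at every $x$, including all powers of $\mR/Q$.

To restore the veto of \cite{EW1,EW2}, give weights $1+v_1$ and
$1+v_2$ to mini--jets below and above $Q$. In $v^nF_n$ each factor
$v\tilde W(\delta)$ becomes
$[v_1+(v_2-v_1)e^{-\delta T}]\tilde W(\delta)$. By positivity the
joint generating function is analytic when both weights are smaller
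than $u_c$ in modulus. Applying the same map to each variable gives a
series that converges at the veto point $v_2=-1$.

\section{KNO Scaling at Very Small $x$}

At fixed $a$ and large $T$ the multiplicity distribution is narrow
\cite{Webber,EW2}. For $x\to0$ it is not, because the diffusion in
$\ln k^2$ covers a range
\[
 \ell=\sqrt{\chi''(\tfrac12)\,y}=\sqrt{28\zeta(3)\,y}
\]
that eventually exceeds $T$. The effect of diffusion on the mean
multiplicity was discussed in \cite{BT}, and I do not claim its faster
than linear growth as new. Here the whole limiting distribution is
derived.

Let $y\to\infty$ with $T/\ell\to\tau$. Then, in distribution and for
all moments,
\begin{equation}\label{kno}
 \frac r{y\ell}\;\longrightarrow\;
 {\cal A}_\tau=\int_0^1\max\{B(\sigma),0\}\,\d\sigma ,
\end{equation}
where $B$ is a standard Brownian bridge from $B(0)=0$ to $B(1)=\tau$.

For the proof put $s_j=y\sigma_j$ and $\gamma_j=\frac12+z_j/\ell$ in
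(\ref{Fn}), with $\re z_j=j$. Divide by
\[
 e^{y\chi(1/2)+T/2}\,\tilde\phi_0(\tfrac12)\,S(\tfrac12)\,
 \ell^{-1}(y\ell)^n .
\]
The integrand then converges pointwise to that of
\begin{equation}\label{In}
 I_n=\int_{0<\sigma_1<\dots<\sigma_n<1}\!\!\d^n\sigma
 \int e^{\tau z_n}\prod_{j=0}^n\frac{\d z_j}{2\pi i}\,
 e^{(\sigma_{j+1}-\sigma_j)z_j^2/2}
 \prod_{j=1}^n\frac1{(z_j-z_{j-1})^2}.
\end{equation}

The limit may be taken under the integral. For large $\ell$ and
$\re z=1$ we have $\ell^{-2}|\tilde W(z/\ell)|\le K|z|^{-3/2}$, which
controls the $n$ differences $z_j-z_{j-1}$. Moreover at least one
interval has $s_{j+1}-s_j\ge y/(n+1)$. By (\ref{chibound}) and
Bernoulli's inequality its normalised exponential is bounded by
$K/(1+|z_j|^2)$, which controls the remaining integration. All other
factors are bounded, so dominated convergence applies.

In (\ref{In}) the Gaussians are the transforms of heat kernels, and
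$z^{-2}$ is the transform of $\max\{t,0\}$. Therefore
\[
 I_n=\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}\,
 \frac{\langle{\cal A}_\tau^n\rangle}{n!},\qquad
 \frac{n!\,F_n}{(y\ell)^nF_0}\longrightarrow\langle{\cal A}_\tau^n\rangle .
\]
Since $y\ell\to\infty$, the ordinary moments of $r/(y\ell)$ have the
same limits. The variable ${\cal A}_\tau$ is bounded by the maximum of
$B$, which has a Gaussian tail, so its moments determine its
distribution. This proves (\ref{kno}).

At fixed $Q$ and $\mR$ we have $\tau=0$. The distribution of
$r/\langle r\rangle$ then becomes independent of $x$, $Q$, $\mR$ and
the input. This is KNO scaling \cite{KNO} for a single ladder. The law
of ${\cal A}_0$ is known \cite{PW,Janson}: for $\lambda>0$,
\[
 \int_0^\infty\frac{\d s}{\sqrt s}\,e^{-\lambda s}
 \big\langle e^{-\sqrt2\,s^{3/2}{\cal A}_0}\big\rangle
 =\frac{2\sqrt\pi\,{\rm Ai}(\lambda)}
 {\sqrt\lambda\,{\rm Ai}(\lambda)-{\rm Ai}'(\lambda)},
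\]
with $\langle{\cal A}_0\rangle=\sqrt{2\pi}/16$ and
$\langle{\cal A}_0^2\rangle=1/20$. Adding the two ladders, the mean
and dispersion in central Higgs production behave as
\begin{equation}\label{higgs}
 \frac{\langle N\rangle}{[\ab\ln(1/x)]^{3/2}}\to
 \frac{\sqrt{14\pi\zeta(3)}}4\approx1.82,\qquad
 \frac{\sigma_N}{\langle N\rangle}\to
 \sqrt{\frac{16}{5\pi}-\frac12}\approx0.72 .
\end{equation}

These values provide a check on Section~3. For
$\kappa=\frac12-\gL\to0$ one has $F_{0,\omega}\propto1/\kappa$, and
(\ref{mean}) and (\ref{second}) give
\[
 m_1\simeq\frac1{4\chi''\kappa^3},\qquad
 m_2\simeq\frac{5+1}{16\,\chi''^{\,2}\kappa^6}.
\]
In $m_2$ the $5$ comes from the residue and the $1$ from the integral.
Since $\kappa^2\simeq2(1/a-4\ln2)/\chi''$, the inverse transform of
$\kappa^{-k}$ is $(\ell^2/2)^{k/2}/\Gamma(k/2)$ times a common factor.
This reproduces both $\sqrt{2\pi}/16$ and $1/20$. The leading
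behaviour at small $x$ thus comes entirely from terms with $m=0$,
which an SL calculation omits.

\section{Conclusions}

Within leading order BFKL dynamics the mini--jet multiplicity can be
treated without a logarithmic approximation in transverse momentum.
This completes the resummation in $Q^2/\mR^2$ and removes the
restriction $\ab\ln(1/x)<1$ on the jet rates. The distribution has a
negative binomial tail at every $x$, and at very small $x$ its width
is comparable to its mean.

Higgs production at the LHC has $y$ of order one, so the limit
(\ref{higgs}) is not a numerical prediction for that collider.
Momentum conservation, the running of the coupling and
next--to--leading corrections are not included here, and all three are
needed for a comparison with data. The present formulae give exact
benchmarks for the leading order limit of calculations that include
them.

\end{document}
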